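\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Hilbert--Schmidt bounds in Fermionic holomorphic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Slater determinants are the only maximizers of the Hilbert--Schmidt norm of the $k$-particle density matrix of $N$ Fermions, for every order $k$ once $N\ge 300k^5$, and for every $N$ when $k\le4$. The one-particle space may have any finite dimension. In these ranges this settles a conjecture of Carlen, Lieb and Reuvers, in the general form posed by Reuvers. For all other $k$ and $N$, we prove the conjectured bound on the squared norm up to a factor $\sqrt{8k}$. Our setting is Kemp's holomorphic algebra, where these squared norms are the terms of a fourth moment.
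\end{abstract}

\maketitle

\section{Introduction}

In his work on superconductivity in the early 1960s, Yang asked how large the reduced density matrices of a system of Fermions can be. Let $\psi$ be a unit vector in $\bigwedge^N\C^d$. Its \emph{$k$-particle density matrix} is
\[ \Gamma_k=\binom Nk\Tr_{k+1,\ldots,N}|\psi\rangle\langle\psi|. \]
If $\psi$ is a Slater determinant (a wedge product of orthonormal vectors), then $\Gamma_k$ is a projection of rank $\binom Nk$. The Pauli principle says that $\|\Gamma_1\|\le1$ for every $\psi$. Yang \cite{Y1} found that pairs behave quite differently.

\begin{theorem}[Yang, 1962]\label{Yang}
$\|\Gamma_2\|\le N/2$. For even $N$, this bound is approached by pairing states as $d\to\infty$.
\end{theorem}

Soon afterwards, Yang \cite{Y2} and Bell \cite{Bell} showed that $\|\Gamma_k\|\le C_kN^{\lfloor k/2\rfloor}$. Although a pairing state has a very large eigenvalue, most of its trace is spread over very small ones. This led Carlen, Lieb and Reuvers \cite[Conjecture 2.5]{CLR} to propose that, in the Hilbert--Schmidt norm, Slater determinants remain extremal for $k=2$. Reuvers \cite[Conjecture 5.10]{R} stated the conjecture for all orders, and tested it numerically for up to ten particles.

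\begin{conjecture}[Carlen--Lieb--Reuvers, 2016; Reuvers, 2018]\label{conj}
For $0\le k\le N$,
\begin{equation}\label{HS}
\Tr\Gamma_k^2\le\binom Nk .
\end{equation}
\end{conjecture}

The case $k=1$ follows from the Pauli principle. For $k\ge2$, the best dimension-free estimates that we know of in the literature give the right power of $N$, but not the constant. They are in \cite{Ch} and \cite{V}.

\begin{theorem}[Christiansen, 2024; Visconti, 2025]
$\Tr\Gamma_2^2\le\frac54N^2$. For each $k$ there is a constant $C_k$ such that $\Tr\Gamma_k^2\le C_kN^k$.
\end{theorem}

\medskip

The same quantities arise in a separate line of work. Janson \cite{J} discovered that Nelson's hypercontractivity improves on holomorphic functions, and Kemp \cite{K} carried this over to non-commutative algebras. In the Fermionic case, Kemp's holomorphic algebra $\HH$ is a copy of the exterior algebra inside a Clifford algebra, from which it inherits $L^r$-norms and a number operator $\mathcal N$.

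\begin{theorem}[Kemp, 2005]\label{Kemp}
If $r\ge2$ is an even integer and $t\ge\frac12\log\frac r2$, then $\|e^{-t\mathcal N}f\|_r\le\|f\|_2$ for all $f\in\HH$.
\end{theorem}

We will see that $\|\psi\|_4^4=\sum_k\Tr\Gamma_k^2$. Theorem \ref{Kemp} bounds this sum by $4^N$. Conjecture \ref{conj} says that it is dominated, term by term, by the binomial expansion of $2^N$. Our main result is the following.

\begin{theorem}\label{main}
Let $1\le k\le N-1$, and put $\kappa=\min(k,N-k)$. Suppose that
\[ \kappa\le4\qquad\text{or}\qquad N\ge300\,\kappa^5 . \]
Then, for every $d$ and every unit vector $\psi\in\bigwedge^N\C^d$,
\[ \Tr\Gamma_k^2\le\binom Nk, \]
with equality if and only if $\psi$ is a Slater determinant.
\end{theorem}

Thus the conjecture holds at every fixed order for all but finitely many $N$, and at all orders when $N\le9$. The inequality passes to mixed states by convexity, and to separable one-particle spaces by continuity. It implies that Slater determinants minimize the R\'enyi entropies of $\Gamma_k/\binom Nk$ of every index $\alpha\le2$. (By Theorem \ref{Yang}, this fails for each $\alpha>2$ when $k=2$ and $N$ is large and even.)

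We do not prove Conjecture \ref{conj} when $\kappa\ge5$ and $N<300\kappa^5$. In that range we obtain only the following estimate, which holds without restriction.

\begin{theorem}\label{uniform}
For every unit vector $\psi\in\bigwedge^N\C^d$ and every $v\ge0$,
\[ \sum_{k=0}^Nv^k\Tr\Gamma_k^2\le(1+v)^N . \]
Consequently $\Tr\Gamma_k^2\le\sqrt{8k(N-k)/N}\,\binom Nk$ for $1\le k\le N-1$.
\end{theorem}

\medskip

Our plan resembles that of \cite{K}: double the variables, expand an even moment, use parity to cancel the odd terms, and compare what remains with binomial coefficients. The recursions differ. Kemp's induction on the number of generators works for commuting and anticommuting generators alike, whereas the analog of \eqref{HS} for commuting generators is false. We use instead a recursion on the number of particles that are removed or exchanged.

Several ideas are borrowed. Passing to a $k$-body operator, and exploiting the cancellation in an anticommutator of odd operators, is Christiansen's approach to $k=2$. Cancellations governed by parity also drive \cite{V}. The action of $U(2)$ on two copies of the exterior algebra is a case of Howe duality \cite{H}; see \cite{BDL} for the related two-copy description of $\Tr\Gamma_k^2$. The reduction to a linear program follows the method of Delsarte \cite{D}, and linear programs of this general type were applied to Fermions in \cite{CSW} and \cite{HO}. What we add is the symmetric array of Proposition \ref{symmetry} and the exact comparison of Theorem \ref{array}.

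\medskip

Section \ref{algebra} describes the holomorphic algebra and its double, and proves Theorem \ref{uniform}. In Section \ref{exchange} we attach an array of non-negative numbers to a state and a $k$-body operator, and find the linear relations that it satisfies. Section \ref{parity} solves the resulting finite problem and concludes with the proof of Theorem \ref{main}.

\section{The holomorphic algebra and associated operators}\label{algebra}

We first express the density matrices in terms of holomorphic polynomials. We then introduce a second set of variables, and compute in two ways the effect of rotating one set into the other. Inner products are linear in the second argument.

\subsection{The algebra $\HH$ and the density matrices $\Gamma_k$}
Let $\gamma_1,\ldots,\gamma_{2d}$ be anticommuting self-adjoint unitaries, and let $\tau$ be the normalized trace on the Clifford algebra they generate. Put
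\[ z_x=2^{-1/2}(\gamma_{2x-1}+\sqrt{-1}\,\gamma_{2x}),\qquad 1\le x\le d. \]
These elements anticommute and have square $0$. The \textbf{holomorphic algebra} $\HH$ is the unital algebra they generate, without adjoints. For $I=\{x_1<\cdots<x_n\}$ write $z_I=z_{x_1}\cdots z_{x_n}$. These monomials are an orthonormal basis of $\HH$ in $L^2(\tau)$. The space $\HH^n$ of homogeneous polynomials of degree $n$ is thereby identified with $\bigwedge^n\C^d$. Slater determinants are the monomials, up to a unitary change of variables.

We also write $z_I$ for left multiplication by $z_I$ on $\HH$, and $\partial_I$ for the adjoint of this operator. Note that
\begin{equation}\label{graded}
\partial_I\partial_J=(-1)^{|I||J|}\partial_J\partial_I .
\end{equation}
For a unit vector $\psi\in\HH^N$, the operator $\Gamma_k$ on $\HH^k$ is given by either of the formulas
\begin{equation}\label{rdm}
\Gamma_k=\sum_{|I|=N-k}|\partial_I\psi\rangle\langle\partial_I\psi|,\qquad
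\ip{z_K}{\Gamma_kz_L}=\ip{\partial_L\psi}{\partial_K\psi}.
\end{equation}
Using the first for $k$ and the second for $N-k$ gives
\begin{equation}\label{reflect}
\Tr\Gamma_k^2=\Tr\Gamma_{N-k}^2 .
\end{equation}
An operator $A$ on $\HH^k$ determines the \textbf{$k$-body operator}
\[ \Op(A)=\sum_{|K|=|L|=k}\ip{z_K}{Az_L}\,z_K\partial_L \]
on $\HH$, and Equation \eqref{rdm} shows that
\begin{equation}\label{dual}
\ip{\psi}{\Op(A)\psi}=\Tr(A\Gamma_k).
\end{equation}

The next proposition explains the connection with Theorem \ref{Kemp}. The later proofs do not depend on it.

\begin{proposition}
For a unit vector $\psi\in\HH^N$, we have $\tau(|\psi|^4)=\sum_{k=0}^N\Tr\Gamma_k^2$.
\end{proposition}

\begin{proof}
The trace is a Fermionic Gaussian state with $\tau(z_x^*z_{x'})=\delta_{xx'}$ and $\tau(z_xz_{x'})=0$. Wick's theorem and Equation \eqref{rdm} give
\[ \psi^*\psi=\sum_I{:}(\partial_I\psi)^*(\partial_I\psi){:}=\sum_k\sum_{|K|=|L|=k}\ip{z_L}{\Gamma_kz_K}\,{:}z_K^*z_L{:}\,. \]
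Up to sign, the Wick monomial ${:}z_K^*z_L{:}$ is $z_{K\setminus L}^*z_{L\setminus K}\prod_{x\in K\cap L}(z_x^*z_x-1)$. These elements are orthonormal in $L^2(\tau)$, and the result follows.
\end{proof}

\subsection{The doubled algebra, and rotations}
Now take the holomorphic algebra on $2d$ anticommuting variables $y_1,\ldots,y_d,z_1,\ldots,z_d$. Identify $f\otimes g$ with $f(y)g(z)$, so that $\HH^m\otimes\HH^n$ is the part of bidegree $(m,n)$. A $2\times2$ matrix acts on this algebra by making the same linear substitution in every pair $(y_x,z_x)$, and unitary matrices act unitarily. We need two substitutions:
\[ (T_wF)(y,z)=F(y+wz,\;z-wy),\qquad (MF)(y,z)=F(z,z). \]
Here $w$ is real, and we always write $v=w^2$. The map $M$ is multiplication: it sends $f\otimes g$ to $(fg)(z)$.

\begin{lemma}\label{taylor}
For $f,f'\in\HH^m$ and $g,g'\in\HH^n$,
\[ \ip{f'\otimes g'}{T_w(f\otimes g)}=\sum_jv^j\sum_{|J|=|J'|=j}\ip{\partial_Jf'}{\partial_{J'}f}\,\ip{\partial_{J'}g'}{\partial_Jg}. \]
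\end{lemma}

\begin{proof}
Taylor's formula, which may be checked on monomials, gives
\[ f(y+wz)=\sum_{J'}w^{|J'|}z_{J'}(\partial_{J'}f)(y),\qquad g(z-wy)=\sum_J(-w)^{|J|}y_J(\partial_Jg)(z). \]
The terms of the product that have bidegree $(m,n)$ are those with $|J|=|J'|=j$. Interchanging $z_{J'}$ and $y_J$ across a factor of degree $m-j$ costs the sign $(-1)^{j^2+2j(m-j)}=(-1)^j$. Such a term therefore equals $v^j(z_J\partial_{J'}f)\otimes(z_{J'}\partial_Jg)$. Now take the inner product with $f'\otimes g'$.
\end{proof}

This lemma already yields the unrestricted estimate.

\begin{proof}[Proof of Theorem \ref{uniform}]
By Lemma \ref{taylor} and Equation \eqref{rdm},
\[ \ip{\psi\otimes\psi}{T_w(\psi\otimes\psi)}=\sum_kv^k\Tr\Gamma_k^2 . \]
The matrix defining $T_w$ is $\sqrt{1+v}$ times a rotation. So, in total degree $2N$, the operator $T_w$ is $(1+v)^N$ times a unitary. This proves the first inequality. Taking $v=k/(N-k)$ gives $\Tr\Gamma_k^2\le N^N/(k^k(N-k)^{N-k})$. The right side is at most $\sqrt{8k(N-k)/N}\binom Nk$, by \cite[Chapter 10, Lemma 7]{MS}.
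\end{proof}

To isolate a single coefficient, we need the finer decomposition of $T_w$.

\begin{lemma}\label{spin}
Let $m\le n$. Every $F\in\HH^m\otimes\HH^n$ is an orthogonal sum $F=\sum_{b=0}^mF^{(b)}$ such that, for all real $w$,
\[ \ip{F}{T_wF}=\sum_{b=0}^m\|F^{(b)}\|^2\,(1+v)^{m-b}\sum_r\binom br\binom{n-m+b}r(-v)^r, \]
and such that $\|MF\|^2=\binom{m+n}m\|F^{(m)}\|^2$.
\end{lemma}

\begin{proof}
The part of the doubled algebra of total degree $m+n$ is a polynomial representation of the $2\times2$ matrices, and it is unitary on $U(2)$. It is therefore an orthogonal sum of irreducible representations of the form $\det^a\otimes\operatorname{Sym}^{m+n-2a}$. Realize the symmetric power on polynomials in commuting variables $Y,Z$. Then the monomials are orthogonal, and $\|Y^\alpha Z^\beta\|^2$ is proportional to $\alpha!\,\beta!$.

The projections onto the summands commute with the diagonal matrices, so they preserve bidegree. Hence $F$ has components only in summands with $a\le m$. With $b=m-a$, each such component is a multiple of $Y^bZ^{n-m+b}$. Let $F^{(b)}$ be the sum of the components with a given $b$.

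The matrix defining $T_w$ has determinant $1+v$. The coefficient of $Y^bZ^{n-m+b}$ in $(Y+wZ)^b(Z-wY)^{n-m+b}$ is the sum over $r$ displayed above. This proves the first formula. The matrix defining $M$ is singular, so $M$ annihilates the summands with $a>0$. In each of the others it sends $Y^mZ^n$ to $Z^{m+n}$, which multiplies the squared norm by $\binom{m+n}m$.
\end{proof}

\section{Exchange Moments and $k$-Body Operators}\label{exchange}

By Equation \eqref{reflect}, it is enough to treat $k\le N/2$. From now on we assume this, and put
\[ s=N-k\ge k\ge1. \]
We will let a $k$-body operator act on $\psi$ in stages, removing $i$ particles at stage $i$, and apply the two preceding lemmas at each stage.

\subsection{The exchange moments $\mu_{ij}$}
Fix a unit vector $\psi\in\HH^N$ and a self-adjoint operator $A$ on $\HH^k$ with $\Tr A^2=1$. For $0\le i\le k$ and $|R|=k-i$, define
\[ F_{i,R}=\sum_{|I|=i}A(z_Iz_R)\otimes\partial_I\psi\;\in\;\HH^k\otimes\HH^{N-i}. \]
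For $0\le j,b\le k$, define the \textbf{exchange moments} $\mu_{ij}$ and the \textbf{weights} $q_{ib}\ge0$ by
\[ \sum_R\ip{F_{i,R}}{T_wF_{i,R}}=\sum_{j=0}^k\mu_{ij}v^j,\qquad q_{ib}=\sum_R\|F_{i,R}^{(b)}\|^2 . \]
Since $N-i\ge k$, Lemma \ref{spin} applies. It gives
\begin{equation}\label{transform}
\sum_{j=0}^k\mu_{ij}v^j=\sum_{b=0}^kq_{ib}\,p_{ib}(v),
\end{equation}
where
\begin{equation}\label{p}
p_{ib}(v)=(1+v)^{k-b}\sum_{r=0}^b\binom br\binom{s+b-i}r(-v)^r .
\end{equation}

The first and last stages are easy to identify. At $i=0$ we have $F_{0,R}=Az_R\otimes\psi$. At $i=k$ the only choice is $R=\emptyset$, and $MF_{k,\emptyset}=\Op(A)\psi$. Hence
\begin{equation}\label{ends}
\sum_{b=0}^kq_{0b}=1,\qquad \|\Op(A)\psi\|^2=\binom Nk\,q_{kk}.
\end{equation}
The following proposition links the different stages.

\begin{proposition}\label{symmetry}
The exchange moments are given by
\begin{equation}\label{mu}
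\mu_{ij}=\sum_{|I|=|I'|=i}\;\sum_{|J|=|J'|=j}\Tr\big(z_I\partial_{I'}\,A\,z_J\partial_{J'}\,A\big)\,\ip{\partial_{J'}\partial_{I'}\psi}{\partial_J\partial_I\psi},
\end{equation}
where the trace is over $\HH^k$. In particular, $\mu_{ij}=\mu_{ji}$.
\end{proposition}

\begin{proof}
By Lemma \ref{taylor},
\[ \mu_{ij}=\sum_{I,I',J,J'}\;\sum_R\ip{\partial_JA(z_{I'}z_R)}{\partial_{J'}A(z_Iz_R)}\,\ip{\partial_{J'}\partial_{I'}\psi}{\partial_J\partial_I\psi}. \]
As $A$ is self-adjoint, the sum of the first factor over $R$ is the trace of $\partial_{I'}Az_J\partial_{J'}Az_I$ on $\HH^{k-i}$. Moving $z_I$ to the front gives Equation \eqref{mu}.

Now interchange $(I,I')$ with $(J,J')$. The trace is unchanged, by cyclicity. By Equation \eqref{graded}, each argument of the inner product is multiplied by $(-1)^{ij}$, so the inner product is unchanged too.
\end{proof}

\subsection{Admissible arrays}
Nothing more about $\psi$, $A$ or $d$ is needed for the inequality. Given any real array $q=(q_{ib})_{0\le i,b\le k}$, define $\mu_{ij}$ by Equation \eqref{transform}. Call $q$ \textbf{admissible} if $\mu_{ij}=\mu_{ji}$ for all $i,j$. The admissible arrays form a linear space. It contains a diagonal array of binomial coefficients, which will be our standard of comparison.

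\begin{lemma}\label{binomial}
The array $q^\circ_{ib}=\binom ki\delta_{ib}$ is admissible.
\end{lemma}

\begin{proof}
Its moments are
\begin{align*}
\mu^\circ_{ij}&=\binom ki\sum_r(-1)^r\binom ir\binom sr\binom{k-i}{j-r}\\
&=\sum_r(-1)^r\binom sr\frac{k!}{r!\,(i-r)!\,(j-r)!\,(k-i-j+r)!},
\end{align*}
where terms with a negative factorial are omitted. This is symmetric in $i$ and $j$.
\end{proof}

Most of the work in Theorem \ref{main} lies in the following statement about arrays.

\begin{theorem}\label{array}
Let $s\ge k\ge1$, and suppose that $k\le4$ or $s\ge299k^5$. Then every admissible array with non-negative entries satisfies
\[ q_{kk}\le q_{00}. \]
\end{theorem}

Lemma \ref{binomial} shows that this cannot be improved. The proof occupies the next section.

\section{Parity and the Comparison of Arrays}\label{parity}

We begin with the general case of Theorem \ref{array}. After a rescaling, the symmetry of the moments says that their sum vanishes along each odd antidiagonal. This gives a recursion between neighboring even antidiagonals. We then treat $k\le4$ by exact identities, and finally return to density matrices.

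\subsection{Rescaling}
Let $k\ge4$ and $s\ge299k^5$, and put
\begin{equation}\label{eta}
\eta=\frac{k^3}s\le\frac1{299k^2}<\frac1{4700}.
\end{equation}
We call $i+j$ the \emph{level} of the position $(i,j)$. Define $g_0,\ldots,g_{2k}$ by
\[ g_{2m}=\binom km\frac{s^m}{m!},\qquad g_{2m+1}=(k-m)\,g_{2m}. \]
Then $g_{2m}/g_{2m-1}=s/m^2$. For a real array $q$ with moments $\mu$, set
\begin{equation}\label{scaled}
a_{ib}=\frac{s^b\,q_{ib}}{b!\,g_{i+b}},\qquad \nu_{ij}=\frac{(-1)^j\mu_{ij}}{g_{i+j}}.
\end{equation}
Note that $a_{00}=q_{00}$ and $a_{kk}=q_{kk}$. Entries with an index outside $\{0,\ldots,k\}$ are taken to be $0$, and $\|a\|_1=\sum_{i,b}|a_{ib}|$.

\begin{lemma}\label{expansion}
There is an array $e$ with $\|e\|_1\le32\eta\|a\|_1$ such that
\begin{equation}\label{even}
\nu_{ij}=a_{ij}+e_{ij}
\end{equation}
when $i+j$ is even, and
\begin{equation}\label{odd}
\nu_{ij}=a_{ij}+\frac{(j+1)^2}{(m+1)^2}\,a_{i,j+1}-\frac{k-j+1}{k-m}\,a_{i,j-1}+e_{ij}
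\end{equation}
when $i+j=2m+1$.
\end{lemma}

\begin{proof}
Fix $(i,b)$. In Equation \eqref{p}, take the term $r=b-\alpha$ of the sum and the term $v^\beta$ of $(1+v)^{k-b}$, where $0\le\alpha\le b$ and $0\le\beta\le k-b$. With $j=r+\beta$, their product contributes to $\nu_{ij}$ the amount $a_{ib}$ times
\[ (-1)^\beta\binom{k-b}\beta\binom b\alpha\binom{s+b-i}r\frac{b!}{s^b}\,\frac{g_{i+b}}{g_{i+j}}. \]
This coefficient can be rewritten as
\begin{equation}\label{path}
\frac{(-1)^\beta\,\theta}{\alpha!\,\beta!}\;\prod_{t=r+1}^{b}\left[\frac{t^2}s\,\frac{g_{i+t}}{g_{i+t-1}}\right]\;\prod_{t=r}^{j-1}\left[(k-\alpha-t)\frac{g_{i+t}}{g_{i+t+1}}\right],
\end{equation}
where $\theta=\prod_{u=0}^{r-1}\big(1+(b-i-u)/s\big)$. Since $|b-i-u|\le k$ and $k\ge4$,
\[ |\theta-1|\le e^{k^2/s}-1\le\eta/3 . \]

View \eqref{path} as the weight of a path that takes $\alpha$ steps down from $(i,b)$ to $(i,r)$, and then $\beta$ steps up to $(i,j)$. Each bracket is non-negative, and belongs to a step that starts at $(i,t)$.
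\begin{itemize}
\item Suppose $i+t=2m$. A step down has weight $t^2/m^2\le4$. A step up has weight at most $(k-t)/(k-m)\le2$, because $k-t\le2k-i-t$.
\item Suppose $i+t=2m+1$. A step down has weight $t^2(k-m)/s\le\eta$. A step up has weight at most $(k-t)(m+1)^2/s\le\eta$.
\end{itemize}
The explicit terms in \eqref{even} and \eqref{odd} come from the empty path, and from the one-step paths that start at an even level, with $\theta$ replaced by $1$. We put everything else into $e$, and bound the sum of the absolute values of the coefficients of $a_{ib}$ in $e$.

Consider first the paths with at most one step. If $i+b$ is even, they contribute at most $(1+4+2)\eta/3$. If $i+b$ is odd, they contribute at most $\eta/3+2\eta(1+\eta/3)$. Both bounds are less than $2.4\eta$.

Along a longer path, the parity of the level alternates. So the product of the brackets is at most $4\eta$ for two steps, $16\eta$ for three steps, and $64\eta^2$ for four or more. Since $\sum_{\alpha+\beta=n}1/(\alpha!\beta!)=2^n/n!$, these paths contribute at most
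\[ \Big(1+\frac\eta3\Big)\Big(8\eta+\frac{64}3\eta+64\eta^2\sum_{n\ge4}\frac{2^n}{n!}\Big)<29.5\,\eta . \]
The total is less than $32\eta$. Summing over $(i,b)$ proves the lemma.
\end{proof}

\subsection{The recursion between even levels}
The error in Lemma \ref{expansion} is proportional to the whole array, which would spoil a sharp inequality. We therefore subtract the binomial array first. What remains is controlled by the off-diagonal entries, and these enter the recursion with a favorable sign.

\begin{proof}[Proof of Theorem \ref{array} for $k\ge4$ and $s\ge299k^5$]
Let $q$ be admissible and non-negative. By Lemma \ref{binomial}, the array $q-q_{00}q^\circ$ is admissible. Let $a$, $\nu$ and $e$ be the arrays associated to this difference by Equation \eqref{scaled} and Lemma \ref{expansion}. Then
\[ a_{00}=0,\qquad a_{kk}=q_{kk}-q_{00},\qquad a_{ij}\ge0\quad\text{for }i\ne j. \]
Admissibility now reads
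\begin{equation}\label{sign}
\nu_{ij}=(-1)^{i+j}\nu_{ji}.
\end{equation}
Let $\varepsilon_\ell$ be the sum of $|e_{ij}|$ over level $\ell$, and let $\varepsilon=\|e\|_1$.

The positions on level $2m$ are $(m-h,m+h)$, with $|h|\le\min(m,k-m)$. Put
\[ S_m=\sum_ha_{m-h,m+h},\qquad U_m=\sum_hh\,a_{m-h,m+h},\qquad V_m=\sum_hh^2a_{m-h,m+h}. \]
Let $O_m$ be the sum of the $a_{ij}$ on level $2m+1$. Both $O_m$ and $V_m$ involve only off-diagonal entries, so they are non-negative.

On an even level, Equation \eqref{sign} gives $\sum_hh\,\nu_{m-h,m+h}=0$. By Equation \eqref{even},
\begin{equation}\label{U}
|U_m|\le\min(m,k-m)\,\varepsilon_{2m}.
\end{equation}
On an odd level, Equation \eqref{sign} shows that the $\nu_{ij}$ sum to $0$. Sum Equation \eqref{odd} over level $2m+1$, where $0\le m<k$. An entry on level $2m+2$ receives the coefficient $(1+h/(m+1))^2$, and an entry on level $2m$ receives $-(1-h/(k-m))$. (The only entries that do not occur in the sum are those for which these coefficients vanish.) Thus
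\[ \left|O_m+S_{m+1}+\frac{2U_{m+1}}{m+1}+\frac{V_{m+1}}{(m+1)^2}-S_m+\frac{U_m}{k-m}\right|\le\varepsilon_{2m+1}. \]
Set $D_m=O_m+V_{m+1}/(m+1)^2\ge0$. Together with \eqref{U}, this yields
\[ |S_{m+1}-S_m+D_m|\le\varepsilon_{2m}+\varepsilon_{2m+1}+2\varepsilon_{2m+2}. \]
Since $S_0=0$, summing gives
\begin{equation}\label{telescope}
|S_m+D_0+\cdots+D_{m-1}|\le3\varepsilon,\qquad1\le m\le k .
\end{equation}

It remains to compare $\varepsilon$ with $D=D_0+\cdots+D_{k-1}$. Each off-diagonal entry of $a$ occurs in $D$ with coefficient at least $1/k^2$. So the sum $\Theta$ of the off-diagonal entries is at most $k^2D$. Also $|S_m|\le D+3\varepsilon$ by \eqref{telescope}, and $a_{mm}$ is $S_m$ minus the off-diagonal entries on level $2m$. Hence
\[ \|a\|_1\le\sum_{m=1}^k|S_m|+2\Theta\le3k\varepsilon+(k+2k^2)D\le k^2\Big(\frac34\varepsilon+\frac94D\Big), \]
where we used $k\ge4$. Lemma \ref{expansion} and \eqref{eta} now give $299\,\varepsilon\le24\,\varepsilon+72D$. Therefore $3\varepsilon\le\frac{216}{275}D\le D$. Finally, taking $m=k$ in \eqref{telescope},
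\[ q_{kk}-q_{00}=S_k\le-D+3\varepsilon\le0. \qedhere \]
\end{proof}

\subsection{Exact identities for small orders}
Let $(c_{ij})_{0\le i,j\le k}$ be a real antisymmetric matrix, and put
\begin{equation}\label{f}
f_{ib}=\sum_{j=0}^kc_{ij}\,[v^j]\,p_{ib}(v),
\end{equation}
where $[v^j]$ extracts the coefficient of $v^j$. Every admissible array satisfies
\[ \sum_{i,b}f_{ib}\,q_{ib}=\sum_{i,j}c_{ij}\,\mu_{ij}=0. \]
So Theorem \ref{array} holds whenever $c$ can be chosen so that $f_{kk}=-f_{00}>0$ and all the other $f_{ib}$ are non-negative.

\begin{proof}[Proof of Theorem \ref{array} for $k\le4$]
We list the entries of $c$ below the diagonal, and all the resulting $f_{ib}$. Each formula is a polynomial identity in $s$, obtained by inserting \eqref{p} into \eqref{f}.

For $k=1$, take $c_{10}=1$. Then $f_{11}=-f_{00}=1$, $f_{01}=s+1$ and $f_{10}=1$.

For $k=2$, take $c_{10}=s$, $c_{20}=2$ and $c_{21}=-1$. Then
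\[ (f_{ib})=\begin{pmatrix}-2(s+1)&s^2+2s+2&(s+2)(s-1)\\ s+1&0&\frac12s(s+3)\\ 0&s&2(s+1)\end{pmatrix}. \]

For $k=3$, take
\[ c_{10}=2s^2+2,\quad c_{20}=3s-2,\quad c_{30}=3s,\quad c_{21}=2-s,\quad c_{31}=-5,\quad c_{32}=4. \]
Then $f_{33}=-f_{00}=6s(s+2)$, the entries $f_{11},f_{20},f_{22},f_{31}$ vanish, and
\begin{align*}
f_{01}&=(s+2)^2(2s-1), & f_{13}&=\tfrac13(s+4)(2s+1)(s-3),\\
f_{02}&=s(s^2+4s+9), & f_{21}&=s(s+2),\\
f_{03}&=\tfrac12(s+3)(s^3+6s^2-10s+24), & f_{23}&=\tfrac13(s+4)(s+2)(2s-3),\\
f_{10}&=(s+1)(2s+1), & f_{30}&=3(s-1),\\
f_{12}&=\tfrac12(s+3)(s^2+s+4), & f_{32}&=(s+1)(2s-3).
\end{align*}

For $k=4$, take
\begin{gather*}
c_{10}=3s^3-s^2+6s-15,\qquad c_{20}=4s^2-8s+16,\qquad c_{30}=3s^2-9,\\
c_{40}=20s-24,\qquad c_{21}=-s^2+4s-8,\qquad c_{31}=9-3s,\qquad c_{41}=-5s,\\
c_{32}=2s-8,\qquad c_{42}=16,\qquad c_{43}=-18.
\end{gather*}
Then $f_{44}=-f_{00}=4(s+1)(3s^2+5s-6)$, the entries $f_{11}$, $f_{20}$, $f_{22}$, $f_{31}$, $f_{33}$, $f_{40}$ vanish, and
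\begin{align*}
f_{01}&=3s^4+14s^3+10s^2-10s-12,\\
f_{02}&=s^4+5s^3+3s^2-s+72,\\
f_{03}&=\tfrac16(3s^5+29s^4+75s^3+91s^2-252s-432),\\
f_{04}&=\tfrac16(s+4)(7s^4+36s^3-79s^2+144s-1404),\\
f_{13}&=\tfrac16(s+4)(s^3-s^2+27s-99),\\
f_{14}&=\tfrac1{24}(s+5)(5s^4+29s^3-90s^2+360s+792),\\
f_{24}&=\tfrac23(s+5)(s+3)(s-2)(s-4),
\end{align*}
\begin{align*}
f_{10}&=(s+1)(3s^2+2s-3), & f_{32}&=(s+3)(s^2-1),\\
f_{12}&=\tfrac12(s+3)(s^3+3s^2-14), & f_{34}&=\tfrac34(s+5)(s+3)(s^2-2s-4),\\
f_{21}&=s^2(s+2), & f_{41}&=(s-2)(5s+6),\\
f_{23}&=\tfrac13(s+4)(s^3+8s+24), & f_{42}&=12(s-1),\\
f_{30}&=3(s^2-1), & f_{43}&=3s(s^2-2s-2).
\end{align*}

In each of the four cases, $f_{kk}>0$ and every off-diagonal entry is non-negative when $s\ge k$. (For $k=4$, the least evident entries are $f_{03}$ and $f_{04}$. For these, use $91s^2\ge252s+432$, $7s^4>1404$ and $36s^3>79s^2$.)
\end{proof}

\subsection{Return to the density matrices}
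We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Equation \eqref{reflect}, we may assume that $k=\kappa\le N/2$. If $N\ge300k^5$, then $s\ge299k^5$. So Theorem \ref{array} applies under either hypothesis.

Take $A=\Gamma_k/\|\Gamma_k\|_{\HS}$. The weights $q_{ib}$ of $A$ and $\psi$ are non-negative, and they are admissible by Proposition \ref{symmetry}. Equations \eqref{dual} and \eqref{ends} give
\[ \Tr\Gamma_k^2=\ip{\psi}{\Op(A)\psi}^2\le\|\Op(A)\psi\|^2=\binom Nkq_{kk}\le\binom Nkq_{00}\le\binom Nk . \]
Equality holds for a Slater determinant, because $\Gamma_k$ is then a projection.

Conversely, suppose that equality holds. Choose the variables from the outset so that $\Gamma_1$ is diagonal, with eigenvalues $\lambda_x=\|\partial_x\psi\|^2\in[0,1]$. Equality forces $q_{00}=1$, so $q_{0b}=0$ for $b\ge1$. Since $p_{00}=(1+v)^k$, it follows that $\mu_{01}=k$. On the other hand, Equation \eqref{mu} gives
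\[ \mu_{01}=\sum_{|K|=k}\|Az_K\|^2\sum_{x\in K}\lambda_x,\qquad\text{while}\qquad\sum_{|K|=k}\|Az_K\|^2=1 . \]
Hence $\lambda_x=1$ whenever $x$ belongs to a set $K$ with $Az_K\ne0$.

Let $z_I$ be a monomial that occurs in $\psi$, and let $x\in I$. Choose $K\subseteq I$ with $x\in K$ and $|K|=k$. Then $\ip{z_K}{\Gamma_kz_K}=\|\partial_K\psi\|^2>0$, so $Az_K\ne0$ and $\lambda_x=1$. Thus $z_x$ divides every monomial of $\psi$. This holds for all $x\in I$, so $\psi$ is a multiple of $z_I$.
\end{proof}

In its dual form, the result is a sharp bound on $k$-body operators, which need not be self-adjoint.

\begin{corollary}
Let $k$ and $N$ be as in Theorem \ref{main}. For every operator $A$ on $\HH^k$,
\[ \big\|\Op(A)|_{\HH^N}\big\|\le\binom Nk^{1/2}\|A\|_{\HS}. \]
The constant is attained whenever $d\ge N$.
\end{corollary}

\begin{proof}
Let $\phi,\psi\in\HH^N$ be unit vectors. By the Cauchy--Schwarz inequality and Equation \eqref{rdm},
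\[ |\ip{\phi}{\Op(A)\psi}|^2\le\|A\|_{\HS}^2\sum_{|K|=|L|=k}|\ip{\partial_K\phi}{\partial_L\psi}|^2=\|A\|_{\HS}^2\,\Tr\big(\Gamma^\phi_{N-k}\Gamma^\psi_{N-k}\big). \]
The last trace is at most $\binom Nk$, by Cauchy--Schwarz again and Theorem \ref{main}. For equality, take $\phi=\psi=z_1\cdots z_N$ and $A=\Gamma_k$.
\end{proof}

\end{document}
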